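\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\st}{\le_{\rm st}}

\title{Smallest eigenvalue distributions for all $\beta$-Jacobi ensembles:\\ sharp comparison with the hard edge in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $\beta$-Jacobi ensemble, $-\log(1-\lambda_{\min})$ lies stochastically between two explicit multiples of the hard-edge limit law. There is no restriction on $\beta$, on the parameters or on the dimension, and both multiples are best possible. The two corresponding scalings converge monotonically in the dimension, from opposite sides. We also obtain a second-order estimate with absolute constants. It gives the exact order of the Kolmogorov distance to the limit, even when the hard-edge parameter grows with the dimension. As an application, we obtain sharp bounds for the smallest singular value of a corner of a Haar orthogonal matrix.
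\end{abstract}

\section{Introduction}

Dumitriu \cite{D} computed the limit law of the smallest eigenvalue for two classes of $\beta$-Jacobi ensembles, in order to control the failure probability of a randomized matrix factorization. An algorithm runs in a fixed dimension, and it fails in the tail of the distribution. This suggests the following problem.

\medskip
\noindent\textbf{Motivating Problem (MP).} Let $\lambda_{\min}$ be the smallest eigenvalue of an arbitrary $\beta$-Jacobi ensemble.
\begin{itemize}
\item[1.] Can the limit theorem for $\lambda_{\min}$ be replaced by inequalities which hold in every dimension and at every point of the distribution?
\item[2.] What are the best constants in such inequalities?
\item[3.] How far is $\lambda_{\min}$ from the limit law when the parameters vary with the dimension?
\end{itemize}

We answer all three questions, using the parametrization of \cite{D}.

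\begin{definition}\label{def}
Let $\beta>0$, $a,b>-1$ and $m\in\mathbb N=\{1,2,\dots\}$, and put $\theta=\beta/2$. The $\beta$-Jacobi ensemble is the probability density
\[
\frac1{c_{\beta,a,b,m}}\prod_{i=1}^m\lambda_i^{\theta(a+1)-1}(1-\lambda_i)^{\theta(b+1)-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta
\]
on $[0,1]^m$. We write
\[
n=m+b,\qquad L_{m,n}=-\log(1-\lambda_{\min}),\qquad k=\theta(a+1),\qquad \alpha=k-1,\qquad \nu=\alpha/\theta .
\]
The $\beta$-Laguerre ensemble has instead the weight $\xi^\alpha e^{-\theta\xi}$ on $(0,\infty)$. Its smallest point is denoted by $L_m$.
\end{definition}

Rescaling the density shows that $nL_{m,n}\Rightarrow L_m$ as $n\to\infty$. Ram\'irez and Rider \cite{RR} proved that $mL_m\Rightarrow\Lambda$ as $m\to\infty$, where $\Lambda=\Lambda(\beta,a)$ is the smallest eigenvalue of the stochastic Bessel operator. Set
\[
\mu_r=\frac1\theta\left(\frac{\Gamma(\theta r+k)}{\Gamma(\theta r)}\right)^{1/k},\qquad r>0,
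\]
so that $\mu_r/r\to1$ as $r\to\infty$. Write $X\st Y$ if $\PP(X>s)\le\PP(Y>s)$ for all $s$. Our answer to Questions 1 and 2 (Theorem \ref{main}) is that
\[
\min(mn,\mu_m\mu_n)\,L_{m,n}\ \st\ \Lambda\ \st\ \max(mn,\mu_m\mu_n)\,L_{m,n}
\]
for all $\beta,a,b,m$, and that neither constant can be improved for any choice of these parameters. Question 3 is answered by Theorem \ref{second} and Corollary \ref{kolm}.

\subsection{Smallest eigenvalues at the hard edge: previous work}

Dumitriu \cite{D} found the limiting density of $mn\lambda_{\min}$, for $m,n\to\infty$ in any manner, when $k=1-\beta/2$ or $k\in\mathbb N$. For the second class see also Borodin and Forrester \cite{BF}. Holcomb and Moreno Flores \cite{HM} proved $mn\lambda_{\min}\Rightarrow\Lambda$ for all $\beta$ and $a$, with $b>0$. Finite-size corrections for $k\in\mathbb N$ are due to Forrester and Trinh \cite{FT} in the Laguerre case and to Winn \cite{W} in the Jacobi case. The shift of the dimension by $\nu/2$, which we use in Section \ref{asym}, comes from \cite{FT}. Forrester, Rahman and Shen \cite{FRS} recently obtained Jacobi expansions in even inverse powers of a shifted dimension for all even $\beta$.

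These results are asymptotic, and in them $a$ stays bounded. For the Laguerre ensemble, Li, Valk\'o and Xu \cite{LVX} give a quantitative coupling with the hard edge when $1\ll a\le(\log m)^{1/2}$, and prove a soft-edge limit when $a\to\infty$ and $a/m\to0$. In fixed dimension, a small-ball bound for real Haar corners appears in \cite{BDDR}. Complex Haar corners have $k=1$, and their exact law is used in \cite{BGKS}.

Our method is to view $\PP(L_{m,n}>\ell)$ as the boundary value of a solution of an exact parabolic equation. This equation is a finite-size relative of those of Bloemendal and Vir\'ag \cite{BV} and Ram\'irez and Rider \cite{RR2} for spiked limit laws. Equations of the same family for $\beta$-ensemble integrals occur in \cite{N}. We derive ours by integration by parts in the manner of Aomoto \cite{A}, using the Dirichlet spectral weights of \cite{KN}. The maximum principle then reduces the comparison of two ensembles to two convexity properties of one-particle laws. We check these by counting sign changes, as is done for beta laws in \cite{AOW}. When $m=1$ and $k\in\mathbb N$, the variable $L_{1,n}$ is a sum of exponentials, and $\theta\mu_n$ is the geometric mean of their rates. In that case its role as a sharp constant goes back to Bon and P\u{a}lt\u{a}nea \cite{BP}.

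Section \ref{tools} contains the equation and the one-particle lemma. Section \ref{smed} contains the main theorems, and Section \ref{haar} applies them to Haar matrices. Throughout, $\sigma=1$ if $k\ge1$ and $\sigma=-1$ if $k<1$. We write $X\preceq Y$ for $X\st Y$ when $\sigma=1$, and for $Y\st X$ when $\sigma=-1$.

\section{A parabolic equation and a transport map}\label{tools}

\subsection{The equation}

We need to treat $m$ and $n$ symmetrically. Call $(m,n)$ \emph{admissible} in either of two cases:
\begin{itemize}
\item $m\in\mathbb N$ and $n>m-1$. We use the ensemble with $d=m$ points and $b=n-m$.
\item $n\in\mathbb N$ and $m>n$. We use the ensemble with $d=n$ points and $b=m-n$.
\end{itemize}
This defines $L=L_{m,n}$, and $L_{m,n}=L_{n,m}$ when both pairs are admissible. Put $\xi_i=-\log(1-\lambda_i)$. For $x,y>0$ and $\ell\ge0$, set
\[
p(x)=\frac1{e^x-1},\qquad S(x)=2\sinh\frac x2,\qquad Q(y)=y(y+1),\qquad t=1-e^{-\ell}.
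\]
Let $\varphi(z)=\varphi_n(z)\propto e^{-\theta nz}(1-e^{-z})^\alpha$ be the density of $L_{1,n}$.

This subsection also covers the Laguerre ensemble $\xi_1,\dots,\xi_m$. For it, read $L=L_m$, $d=m$, $n=1$, $p(x)=1/x$, $S(x)=x$, $Q(y)=y^2$, $t=\ell$ and $\varphi(z)\propto z^\alpha e^{-\theta z}$. In both cases $p'=-Q(p)=-S^{-2}$ and $\varphi'/\varphi=\alpha p-\theta n$. For $z>\ell>0$ define
\begin{equation}\label{D}
D(\ell,z)=\frac{S(z)S(z-\ell)}{S(\ell)}=S(z)^2\big(p(\ell)-p(z)\big)=\frac{p(z-\ell)+1/t}{Q(p(z-\ell))}.
\end{equation}

On the event $\{L>\ell\}$ put $y_i=p(\xi_i-\ell)$, and give this point the multiplicity $e_i=1$, for $1\le i\le d$. If $d<m$, add a point $y_0=0$ of multiplicity $e_0=m-d$. Let $(w_i)$ be an independent Dirichlet vector with parameters $(\theta e_i)$. Write $\langle f\rangle=\sum_iw_if(y_i)$ and $\bar y=\langle y\rangle$. We study
\[
K(\ell,z)=\PP\big(L>\ell,\ \bar y\le p(z-\ell)\big),\qquad z\ge\ell\ge0,
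\]
where $p(0)=\infty$. In particular $K(\ell,\ell)=\PP(L>\ell)$.

\begin{definition}
A continuous function $U$ on $\{z\ge\ell\ge0\}$ is \emph{regular} if it is $C^1$ on $\{z\ge\ell>0\}$, if $U_{zz}$ is continuous on $\{z>\ell>0\}$ and bounded near each point $(\ell,\ell)$ with $\ell>0$, and if $U\to0$ as $z\to\infty$, uniformly for bounded $\ell$. For such $U$ we put
\[
\cM U=U_\ell-(m-1)U_z-\frac D\theta\Big(U_{zz}-\frac{\varphi'(z)}{\varphi(z)}U_z\Big).
\]
\end{definition}

\begin{proposition}\label{pde}
The function $K$ is regular, $K(0,z)=\int_z^\infty\varphi$, and $K_z<0$. There is a function $\eta(\ell,z)\in[0,1]$ such that, for $z>\ell>0$,
\begin{equation}\label{ratios}
\frac{K_{zz}}{K_z}=\alpha(1-\eta)p(z)-\theta n,\qquad
q:=\frac{K_\ell}{K_z}=m-1-\nu\eta Dp(z)\ge0 .
\end{equation}
In particular, $\cM K=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the law of $y$.} Let $W$ be the density of $(y_1,\dots,y_d)$ when $\ell=0$. Substitute $\lambda_i=t+(1-t)/(1+y_i)$, or $\xi_i=\ell+1/y_i$ in the Laguerre case. This shows that on $\{L>\ell\}$ the density is $\Pi_\ell W$, where
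\begin{equation}\label{Pi}
\Pi_\ell=e^{-\theta mn\ell}\prod_{i}(1+ty_i)^\alpha .
\end{equation}
It is proportional to $\prod_{i\ge1}\omega(y_i)\prod_{i<j}|y_i-y_j|^{2\theta e_ie_j}$, with
\[
\frac{\omega(y)}{(1+ty)^\alpha}=y^{\theta(n-m+1)-1}(1+y)^{-k-\theta(m+n-1)},
\quad\text{respectively}\quad y^{-k-1-2\theta(m-1)}e^{-\theta/y}.
\]
In both cases
\begin{equation}\label{pearson}
\frac{(Q\omega)'}\omega+\theta(m-1)Q'=\theta n-\alpha g,\qquad g(y)=y-\frac{Q(y)}{y+1/t}.
\end{equation}
The function $g$ is a positive multiple of $y/(1+ty)$. It is therefore nonnegative and concave, and $(y+1/t)g(y)$ is linear. Also $g(p(z-\ell))=p(z)$.

\emph{Step 2: a vector field.} Let $C(y)=(c_3y+c)Q(y)=c_3y^3+c_2y^2+c_1y$, and put
\[
B(y,y')=\frac{c_3}2\big(yy'(y+y')-\bar y(y-y')^2\big)+c_2yy'+\frac{c_1}2(y+y'),
\qquad A_{ij}=\frac{2B(y_i,y_j)}{y_i-y_j}.
\]
Note that $B(y,y)=C(y)$. Consider the vector field
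\[
X=\sum_{i\ge1}w_iC(y_i)\,\partial_{y_i}+\sum_{i<j}w_iw_jA_{ij}(\partial_{w_i}-\partial_{w_j}).
\]
It satisfies $X\bar y=\sum_{i,j}w_iw_jB(y_i,y_j)=C(\bar y)$.

We compute its divergence with respect to the joint density of $(y,w)$. Let $V=\langle y^2\rangle-\bar y^2=\langle Q\rangle-Q(\bar y)$. The $y$-part and the $w$-part contribute, respectively,
\[
\sum_{i\ge1}w_i\frac{(C\omega)'}{\omega}(y_i)+2\theta\sum_{i\ne j}\frac{w_ie_jC(y_i)}{y_i-y_j}
\qquad\text{and}\qquad
-\theta\sum_{i\ne j}w_ie_jA_{ij}-c_3V .
\]
The term $-c_3V$ comes from the dependence of $B$ on $\bar y$. The double sums combine to $2\theta\sum_{i\ne j}w_ie_jH(y_i,y_j)$, where
\[
H(y,y')=\frac{C(y)-B(y,y')}{y-y'}=c_3\Big(y^2+\frac{yy'}2+\frac{\bar y(y-y')}2\Big)+c_2y+\frac{c_1}2 .
\]
Now $2H(y,y)=C'(y)$, and $2\langle H(\cdot,y')\rangle=\langle C'\rangle-c_3V$ does not depend on $y'$. If the point $y_0$ is present, then $(C\omega)'/\omega-\theta C'$ has the value $-\theta e_0C'(0)$ at $0$. Adding and subtracting the terms $i=j$, and then using \eqref{pearson}, we get
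\begin{align}
\operatorname{div}X&=\big\langle (C\omega)'/\omega-\theta C'\big\rangle+\theta m\big(\langle C'\rangle-c_3V\big)-c_3V\nonumber\\
&=\big\langle(c_3y+c)(\theta n-\alpha g)\big\rangle+c_3\big((\theta m+1)Q(\bar y)-\theta\langle Q\rangle\big).\label{div}
\end{align}

For $\ell>0$ and $\phi\in C_c^\infty(0,\infty)$, integration by parts gives
\begin{equation}\label{ibp}
\EE\big[\phi'(\bar y)C(\bar y)+\phi(\bar y)\operatorname{div}X;\ L>\ell\big]=0 .
\end{equation}
Here is the justification. For fixed distinct $y_i$, the $w$-part is smooth and tangent to the faces of the simplex, so it contributes zero. For the $y$-part use the coordinates $\xi$, whose density on $(\ell,\infty)^d$ has an integrable gradient and bounded marginals. The components of $\phi(\bar y)X$ are $-w_i(c_3y_i+c)\phi(\bar y)$. They are bounded, and for fixed $w$ they vanish near $\xi_i=\ell$. Their $\xi_i$-derivatives are $O(w_iQ(y_i)\mathbf 1\{w_iy_i\le R\})$, where $R=\max\operatorname{supp}\phi$. Since $\PP(w_i\le u)=O(u^\theta)$, the $w$-average of this bound is $O(1+y_i^{1-\theta})$. This is integrable because $y_i\le1/(\xi_i-\ell)$, so Fubini's theorem applies.

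\emph{Step 3: conclusion.} Let $\rho$ be the law of $\bar y$ on $\{L>\ell\}$. By Jensen's inequality,
\[
\EE\big[\langle g\rangle\,\big|\,\bar y\big]=(1-\eta)g(\bar y)\quad\text{with }0\le\eta\le1,\qquad
\bar Q:=\EE\big[\langle Q\rangle\,\big|\,\bar y\big]\ge Q(\bar y).
\]
Take $C=Q$ and $C=(y+1/t)Q$ in \eqref{div} and \eqref{ibp}. In the sense of distributions,
\begin{align}
(Q\rho)'&=\big(\theta n-\alpha(1-\eta)g\big)\rho,\label{one}\\
\big((y+1/t)Q\rho\big)'&=\big((y+1/t)(\theta n-\alpha g)+(\theta m+1)Q-\theta\bar Q\big)\rho .\nonumber
\end{align}
The first equation shows that $\rho$ has a positive continuous density. Together, they give
\[
\bar Q=mQ-\nu\eta\,(y+1/t)\,g .
\]
At $y=p(z-\ell)$ we have $K_z=-Q\rho$ and $K_\ell+K_z=-\bar Q\rho$. The second formula holds because $\partial_\ell\bar y=\langle Q\rangle$. More precisely, it is integration by parts of $\int_{\bar y}^\infty\phi$ along $\sum_i\partial_{\xi_i}$, justified as in Step 2. In view of \eqref{D}, we obtain \eqref{ratios} for almost every $z$.

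For regularity, note that $\partial_\ell\log\Pi_\ell$ is bounded uniformly in $y$ when $\ell$ is bounded away from $0$. Hence $K_\ell+K_z$ is continuous on $\{z\ge\ell>0\}$, and $\log(Q\rho)$ is locally Lipschitz in $\ell$, uniformly in $z-\ell$. By \eqref{one}, $\log(Q\rho)$ is also Lipschitz in $z$, with constant $\theta n+|\alpha|p(\ell)$. So $K$ is $C^1$ up to the diagonal, and $K_{zz}$ is bounded there. The second formula in \eqref{ratios} now provides a continuous version of $\alpha\eta$, so $K_{zz}$ is continuous and \eqref{ratios} holds everywhere.

Finally, $\Pi_\ell\to1$ in $L^1(W)$ as $\ell\to0$, by Scheff\'e's lemma. Thus $K$ is continuous at $\ell=0$. Letting $\ell\to0$ in \eqref{ibp} with $C=Q$ gives $(Q\rho)'=(\theta n-\alpha y)\rho$, that is, $K(0,z)=\int_z^\infty\varphi$. The decay in $z$ follows from $K_\ell\le0$.
\end{proof}

\begin{lemma}\label{max}
If $U$ is regular, $U(0,\cdot)\ge0$, and $\cM U\ge0$ for $z>\ell>0$, then $U\ge0$.
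\end{lemma}

\begin{proof}
By continuity, $\cM U=U_\ell-(m-1)U_z\ge0$ on the diagonal. If the claim fails, then for some $\epsilon,\ell_1>0$ the function $U+\epsilon\ell$ attains a negative minimum on $\{\ell\le\ell_1\}$, at a point with $\ell>0$. If $z>\ell$ there, then $U_z=0$, $U_{zz}\ge0$ and $U_\ell\le-\epsilon$. If $z=\ell$, then $U_z\ge0$ and $U_\ell+U_z\le-\epsilon$. In both cases $\cM U<0$, a contradiction.
\end{proof}

\subsection{One particle}

We return to the Jacobi notation. Fix $0<n<n'$, and let $T$ be the increasing map carrying $\varphi_n$ to $\varphi_{n'}$, so that $\varphi_{n'}(T)T'=\varphi_n$. The function $(\Gamma(k+1)\int_0^z\varphi_n)^{1/k}$ is analytic at $0$, with derivative $\theta\mu_n$. Hence $T$ is analytic at $0$. Comparing also the exponential tails, we have
\begin{equation}\label{ends}
T'(0)=\frac{\mu_n}{\mu_{n'}},\qquad \lim_{z\to\infty}\frac{T(z)}z=\frac n{n'} .
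\end{equation}

\begin{lemma}\label{transport}
The function $G$ defined by $G(p(z))=p(T(z))$ is concave, and so is $\sigma T$.
\end{lemma}

\begin{proof}
We say that a function \emph{shows} a sequence of signs if it takes them at some increasing sequence of points. The kernel $(y+s)^{-2}$ is totally positive on $(0,\infty)^2$. Therefore $\int_0^\infty f(s)(y+s)^{-2}ds$ has at most as many sign changes as $f$, and if it has as many, the signs come in the same order \cite[Ch.~5]{Ka}.

Let $F_n$ be the distribution function of $p(L_{1,n})$. Its density is proportional to $y^{\theta n-1}(1+y)^{-\theta n-k}$. For $c>0$ and $u\ge0$, the difference $G(y)-c(y+u)$ has the sign of
\[
\Delta(y)=F_n(y)-F_{n'}(c(y+u)),\qquad\text{where }\Delta(0)\le0,\quad\Delta(\infty)=0 .
\]
In turn, $\Delta'$ has the sign of $h(y)=\log F_n'(y)-\log\big(cF_{n'}'(c(y+u))\big)$. With $v=u+1/c$, we have $h'(y)=\int_0^\infty f(s)(y+s)^{-2}ds$, where
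\[
f(s)=\theta n-1-(\theta n+k)\mathbf 1_{s>1}-(\theta n'-1)\mathbf 1_{s>u}+(\theta n'+k)\mathbf 1_{s>v}.
\]
This function is nonincreasing on $(0,u)$, negative on $(u,v)$, and nonnegative on $(v,\infty)$. So $h'$ does not show $(-,+,-)$. Consequently $\Delta'$ does not show $(+,-,+,-)$, and $\Delta$ does not show $(+,-,+)$.

If $u=0$, then $h'$ does not even show $(+,-)$. Since now $\Delta(0)=0$, it follows that $\Delta$ does not show $(-,+)$. Thus $G(y)/y$ is nonincreasing. This rules out the pattern $(+,-,+)$ for $G(y)-c(y+u)$ when $u<0$ as well. An increasing function which is not concave shows this pattern against some line of positive slope. Hence $G$ is concave.

For the second claim, fix $c>0$ and regard
\[
J=\varphi_n(z)-c\,\varphi_{n'}(T(z))=\varphi_{n'}(T(z))\,\big(T'(z)-c\big)
\]
as a function of $\tau=\int_0^z\varphi_n\in(0,1)$. Then $J(1)=0$, and
\[
dJ/d\tau=\alpha\big(y-cG(y)\big)+\text{const},
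\]
where $y=p(z)$ decreases with $\tau$.

If $\alpha>0$, then $J(0)=0$, and $dJ/d\tau$ is convex in $y$, so it does not show $(-,+,-)$. Hence $J$ does not show $(-,+)$. As $c$ is arbitrary, $T'$ is nonincreasing.

If $\alpha<0$, put $c_0=T'(0)$. Since $G$ is concave and $G(y)\sim y/c_0$ at infinity, $G'\ge1/c_0$. So $J$ is concave in $\tau$ whenever $c\ge c_0$. For $c=c_0$ we have $J=O(z^k)$ at $0$, whence $J\ge0$ and $T'\ge c_0$. For $c>c_0$, concavity and $J(1)=0$ exclude the pattern $(+,-)$. Hence $T'$ is nondecreasing.

If $\alpha=0$, then $T$ is linear.
\end{proof}

\section{Smallest eigenvalue distributions}\label{smed}

\subsection{Most general case}

The map $T$, which is exact for one particle, controls the smallest of any number of particles.

\begin{proposition}\label{step}
If $(m,n)$ and $(m,n')$ are admissible and $n<n'$, then
\[
\frac n{n'}L_{m,n}\ \preceq\ L_{m,n'}\ \preceq\ T(L_{m,n})\ \preceq\ \frac{\mu_n}{\mu_{n'}}L_{m,n}.
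\]
\end{proposition}

\begin{proof}
By Lemma \ref{transport} and \eqref{ends},
\begin{equation}\label{lin}
\sigma\frac n{n'}z\le\sigma T(z)\le\sigma\frac{\mu_n}{\mu_{n'}}z,
\end{equation}
which gives the last comparison. Let $K$ and $\cM$ belong to $(m,n)$. A tilde marks the objects which belong to $(m,n')$, evaluated at the transformed point.

First take $\hat K(\ell,z)=\tilde K(T(\ell),T(z))$. It is regular and equals $K$ at $\ell=0$. From \eqref{ratios} and $\varphi_{n'}(T)T'=\varphi_n$ we get
\[
\frac{\cM\hat K}{\tilde K_z}=\big(T'(\ell)-T'(z)\big)\tilde q+\nu\tilde\eta\,p(T(z))\,T'(z)\big(DT'(z)-\tilde D\big).
\]
Since $G'(p(z))=T'(z)S(z)^2/S(T(z))^2$, formula \eqref{D} gives
\[
DT'(z)-\tilde D=S(T(z))^2\Big[G'(p(z))\big(p(\ell)-p(z)\big)-G(p(\ell))+G(p(z))\Big].
\]
This is nonnegative because $G$ is concave. As $\sigma T$ is concave, $\tilde q\ge0$ and $\tilde K_z<0$, we obtain $\sigma\cM\hat K\le0$. Lemma \ref{max} yields $\sigma(K-\hat K)\ge0$. On the diagonal this is the middle comparison.

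Next take $\hat K(\ell,z)=\tilde K(c\ell,cz)$ with $c=n/n'<1$. By \eqref{lin}, $\sigma(\hat K-K)\ge0$ at $\ell=0$. By \eqref{ratios},
\[
\frac{\cM\hat K}{c\,|\tilde K_z|}=\nu\Big[\tilde\eta\big(\tilde Dp(cz)-Dp(z)\big)+(1-\tilde\eta)D\big(cp(cz)-p(z)\big)\Big].
\]
The second difference is nonnegative because $zp(z)$ decreases. The first is nonnegative because, with $x=z-\ell$,
\[
Dp(z)=\frac x\ell\cdot\frac{1-e^{-x}}x\cdot\frac\ell{e^\ell-1}
\]
increases when $(\ell,x)$ is replaced by $(c\ell,cx)$. Thus $\sigma\cM\hat K\ge0$, and Lemma \ref{max} gives the first comparison.
\end{proof}

We can now answer Questions 1 and 2 of the \textbf{MP}.

\begin{theorem}\label{main}
Let $\beta>0$, $a,b>-1$, $m\in\mathbb N$ and $n=m+b$.
\begin{itemize}
\item[(i)] For $c>0$,
\begin{align*}
cL_{m,n}\st\Lambda\quad&\text{if and only if}\quad c\le\min(mn,\mu_m\mu_n),\\
\Lambda\st cL_{m,n}\quad&\text{if and only if}\quad c\ge\max(mn,\mu_m\mu_n).
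\end{align*}
The minimum is $mn$ if $k\ge1$, and $\mu_m\mu_n$ if $k\le1$.
\item[(ii)] With respect to $\preceq$, the variable $mnL_{m,n}$ increases and $\mu_m\mu_nL_{m,n}$ decreases, both in $n\in(m-1,\infty)$ and in the integer $m\le n$.
\item[(iii)] The Laguerre ensemble satisfies
\[
nL_{m,n}\preceq L_m\preceq\mu_nL_{m,n},\qquad mL_m\preceq\Lambda\preceq\mu_mL_m .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Monotonicity in $n$ is Proposition \ref{step}. For integers $m<m'\le n$, apply the same proposition to the admissible pairs $(n,m)$ and $(n,m')$. This proves (ii).

Letting $n'\to\infty$ in Proposition \ref{step} gives the first half of (iii). Letting $n\to\infty$ in (ii) gives $mL_m\preceq m'L_{m'}$ and $\mu_{m'}L_{m'}\preceq\mu_mL_m$. Letting $m'\to\infty$ then gives the second half. Together,
\begin{equation}\label{sandwich}
mnL_{m,n}\preceq\Lambda\preceq\mu_m\mu_nL_{m,n}.
\end{equation}

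It remains to prove that the constants are optimal. By monotone convergence, the density of $\lambda_{\min}$ at $t$, divided by $t^{k-1}$, tends as $t\to0$ to
\[
\frac{m\,c_{\beta,a+2,b,m-1}}{c_{\beta,a,b,m}}=\frac{\Gamma(\theta)}{\Gamma(k)\Gamma(k+\theta)}\cdot\frac{\Gamma(\theta m+k)}{\Gamma(\theta m)}\cdot\frac{\Gamma(\theta n+k)}{\Gamma(\theta n)},
\]
where we used Selberg's formula as in \cite{D,W}. At the other end, the $W$-average of $\prod(1+ty_i)^\alpha$ in \eqref{Pi} has a finite positive limit as $t\to1$. With $C_*=\theta^{2k}\Gamma(\theta)/(\Gamma(k+1)\Gamma(k+\theta))$, we therefore have
\[
\PP(L_{m,n}\le\ell)\sim C_*(\mu_m\mu_n\ell)^k\quad(\ell\to0),\qquad
\log\PP(L_{m,n}>\ell)\sim-\theta mn\ell\quad(\ell\to\infty).
\]
Insert these in \eqref{sandwich} with $m=n$ arbitrarily large. Since $\mu_m/m\to1$,
\begin{equation}\label{tails}
\PP(\Lambda\le s)\sim C_*s^k\quad(s\to0),\qquad \log\PP(\Lambda>s)\sim-\theta s\quad(s\to\infty).
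\end{equation}
If $cL_{m,n}\st\Lambda$, the left tails force $c\le\mu_m\mu_n$ and the right tails force $c\le mn$. The opposite comparison forces the opposite inequalities.
\end{proof}

The reflection $\lambda\mapsto1-\lambda$ gives the corresponding statement at the other edge.

\begin{corollary}
Theorem \ref{main}(i) holds for $-\log\lambda_{\max}$ in place of $L_{m,n}$, with $a$ and $b$ exchanged in the definitions of $n$, $k$, $\mu_r$ and $\Lambda$.
\end{corollary}

\subsection{Asymptotics, uniformly in the parameters}\label{asym}

The joint density of the logarithms of the ordered Laguerre points is log-concave. By Pr\'ekopa's theorem on marginals \cite{P}, $\log L_m$ has a log-concave law, and hence so does $\log\Lambda$. By \eqref{tails}, $\Lambda$ thus has a positive density on $(0,\infty)$. From now on we couple $L_{m,n}$, $L_m$ and $\Lambda$ by their quantiles, so that stochastic inequalities hold pointwise. Put
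\[
M=m+\frac\nu2,\qquad N=n+\frac\nu2,\qquad m_*=\min(m,n),\qquad \kappa=|\nu|+\frac2\beta .
\]
For $R=r+\nu/2>0$, Malmst\'en's integral for $\log\Gamma$ gives
\begin{equation}\label{mu}
\log\frac R{\mu_r}=\int_0^\infty\Big(\frac{\sinh(ku/2)}{k\sinh(u/2)}-1\Big)e^{-\theta Ru}\,\frac{du}u .
\end{equation}
By the power series of $\sinh$, the expression in parentheses has the sign of $k-1$. For $u\le1$ its modulus is at least $|k^2-1|u^2/48$.

As in \cite{D}, there are two regimes.

\medskip
\noindent\textbf{Regime 1:} from Jacobi to Laguerre.

\begin{proposition}\label{lag}
Let $(m,n)$ be admissible, with $m\in\mathbb N$ and $m_*\ge\kappa$. Then
\[
0\le\sigma\log\frac{NL_{m,n}}{L_m}\le\frac{3|\nu|\big(\kappa+\sqrt{mnL_{m,n}}\big)}{m_*^2}.
\]
\end{proposition}

\begin{proof}
Letting $n'\to\infty$ in Proposition \ref{step} shows that $nL_{m,n}\preceq L_m\preceq\mu_nL_{m,n}$. With \eqref{mu}, this gives the lower bound.

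For the upper bound, let $\tilde K$ be the function of Proposition \ref{pde} for the Laguerre ensemble of size $m$. Define
\[
\chi(z)=1-\frac z{e^z-1},\qquad \psi(z)=nz+\nu\chi(z).
\]
We have $\chi'=z/S(z)^2-p(z)\in(0,\frac12]$, $\chi'(0)=\frac12$ and $-\frac16\le\chi''\le0$. Hence $\psi'\ge n/2$ and $|\psi''|\le|\nu|/6$. The ratio of any two values of $\psi'$ on $[0,z]$ lies between $1-|\nu|z/(3n)$ and $2$. Fix $h>0$ and put
\[
\delta=\frac{|\nu|(2\kappa+h)}{n^2},\qquad \gamma=\frac{|\nu|m}{3nh},\qquad r=r(\ell)=(1-\sigma\delta)e^{-\sigma\gamma\ell}.
\]
Assume $\sigma\delta<1$, and let $\hat K(\ell,z)=\tilde K(r\psi(\ell),r\psi(z))$. We claim that $\sigma(\hat K-K)\ge0$.

Write $u=\psi(\ell)$, $v=\psi(z)$ and $x=z-\ell$. By \eqref{ratios},
\[
0\le\tilde q=m-1-\nu\tilde\eta\,\frac{v-u}u\le m+\frac{2|\nu|x}\ell,
\]
and
\begin{equation}\label{res}
\frac{\cM\hat K}{r|\tilde K_z|}=\sigma\gamma(u\tilde q+v)+\big(\psi'(z)-\psi'(\ell)\big)\tilde q+\psi'(z)D\big[(1-r)\psi'(z)+\nu Z\big],
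\end{equation}
where
\[
Z=(1-\tilde\eta)\frac{\psi'(z)}v+\tilde\eta\,\frac{v-u}{uD}-\frac z{S(z)^2}+\frac{\chi''(z)}{\theta\psi'(z)} .
\]
The function $S(x)/x$ is increasing and at least $1$. Therefore
\[
\frac z{S(z)^2}\le\frac x{S(x)S(z)}\le\frac1z,\qquad \frac{x^2}\ell\le D\le\frac{S(x)S(z)}\ell .
\]
By the mean value theorem, $z\psi'(z)/v$ and $\ell(v-u)/(xu)$ are ratios of values of $\psi'$ on $[0,z]$. It follows that both $\psi'(z)/v$ and $(v-u)/(uD)$ are at least $z/S(z)^2-|\nu|/(3n)$. Hence $Z\ge-\kappa/(3n)$. Since $\sigma(1-r)\ge\delta$,
\begin{equation}\label{br}
\sigma\big[(1-r)\psi'(z)+\nu Z\big]\ge\frac{\delta n}2-\frac{|\nu|\kappa}{3n}\ge\frac{|\nu|}{3n}\,(2|\nu|+h).
\end{equation}
So $\sigma$ times the right side of \eqref{res} is at least
\[
\frac{|\nu|}6\Big[\Big(\frac{m\ell}h-x\Big)\tilde q+(2|\nu|+h)\frac{x^2}\ell\Big].
\]
This is clearly nonnegative if $x\le m\ell/h$. Otherwise $\tilde q\le(h+2|\nu|)x/\ell$, and it is again nonnegative.

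At $\ell=0$, both $\hat K$ and $K$ are survival functions in $z$. The logarithmic derivative of the ratio $\hat K_z/K_z$ of their densities is $\theta$ times the bracket in \eqref{br}, taken with $\tilde\eta=0$. So this ratio is nondecreasing if $\sigma=1$ and nonincreasing if $\sigma=-1$, which gives $\sigma(\hat K-K)\ge0$ at $\ell=0$. Lemma \ref{max} proves the claim.

On the diagonal, the claim says that $\sigma(L_m-r\psi(\ell))\ge0$ when $L_{m,n}=\ell$. Given $\ell$, choose $h=\sqrt{mn\ell}$ and put $\varepsilon=|\nu|(\kappa+h)/m_*^2$. We have $\psi(\ell)=N\ell(1-\sigma\zeta)$, where
\[
0\le\zeta\le\frac{|\nu|}N\min\Big(\frac\ell{12},\frac12\Big)\le\frac{2|\nu|}n\sqrt{\frac\ell{24}}\le\frac{|\nu|h}{2m_*^2}.
\]
Also $\gamma\ell=|\nu|h/(3n^2)$, so $\delta+\gamma\ell+\zeta\le2\varepsilon$. If $\sigma=-1$, we get $L_m\le e^{2\varepsilon}N\ell$. If $\sigma=1$, we get $L_m\ge(1-2\varepsilon)N\ell$, which is trivially true also in the excluded case $\delta\ge1$. For $\sigma=1$ we have in addition $L_m\ge n\ell\ge\frac23N\ell$, and $\max(1-2\varepsilon,\frac23)\ge e^{-3\varepsilon}$.
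\end{proof}

\noindent\textbf{Regime 2:} from Jacobi to the hard edge.

\begin{theorem}\label{second}
There is an absolute constant $c>0$ such that, for all $\beta>0$, $a,b>-1$ and $m\in\mathbb N$ with $m_*\ge\kappa$, almost surely
\[
\frac{c\,|\nu|\kappa}{m_*^2}\ \le\ \sigma\log\frac{MNL_{m,n}}\Lambda\ \le\ \frac{14\,|\nu|\big(\kappa+\sqrt\Lambda\big)}{m_*^2}.
\]
\end{theorem}

\begin{proof}
By \eqref{sandwich}, the middle term is at least $\sigma\log(MN/\mu_m\mu_n)$. Apply \eqref{mu} to both factors, and keep only the range $u\le1$ of the integral with $r=m_*$. There $\frac12\le\theta R\le\frac32\theta m_*$, while $|k^2-1|\ge\theta^2|\nu|\kappa/2$. This gives the lower bound.

For the upper bound, apply Proposition \ref{lag} to the pair $(j,m)$ and let the integer $j$ tend to infinity. Since $jL_{j,m}\Rightarrow L_m$ and $jL_j\Rightarrow\Lambda$, the quantiles converge, and
\[
\sigma\log\frac{ML_m}\Lambda\le\frac{3|\nu|\big(\kappa+\sqrt{mL_m}\big)}{m^2}.
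\]
Add Proposition \ref{lag} for $(m,n)$. By Theorem \ref{main} and \eqref{mu}, both $mL_m$ and $mnL_{m,n}$ are at most $4\Lambda$, and the bound follows.
\end{proof}

The variable $\log\Lambda$ concentrates as $a$ grows. Precisely, the hard-to-soft transition \cite{RR,DLV} states that $(a/2)^{-4/3}(a^2/4-\Lambda)$ converges in law, as $a\to\infty$, to the Tracy--Widom$(\beta)$ distribution. This determines the size of the error in the limit theorem.

\begin{corollary}\label{kolm}
Fix $\beta>0$. For all $a\ge0$, $b>-1$ and $m\in\mathbb N$ with $m_*\ge\kappa$,
\[
\sup_s\big|\PP(MNL_{m,n}>s)-\PP(\Lambda>s)\big|\ \asymp\ \min\Big(1,\ \frac{|\nu|(1+a)^{5/3}}{m_*^2}\Big),
\]
with constants depending only on $\beta$. In this range, as $m\to\infty$, the distance tends to $0$ if and only if $a=o(m^{3/4})$.
\end{corollary}

\begin{proof}
Let $A=(1+a)^{2/3}$ and $\epsilon=|\nu|(1+a)^{5/3}/m_*^2$. Put $Y=A\log(4\Lambda/(1+a)^2)$, and define $Y'$ in the same way from $MNL_{m,n}$. Since $\kappa\asymp1+a$, Theorem \ref{second} gives
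\[
c\epsilon\le\sigma(Y'-Y)\le C\epsilon\big(1+e^{Y/(2A)}\big).
\]
By Theorem \ref{main}(iii), the law of $Y$ is weakly continuous in $a$. By the hard-to-soft transition, it extends continuously to $a=\infty$, with a nondegenerate limit. In particular these laws are tight. So some interval of length $c\epsilon$ has probability at least $c'\min(1,\epsilon)$, which proves the lower bound.

The densities $f_a$ of $Y$ are log-concave. Along a convergent sequence in $[0,\infty]$, they therefore converge pointwise in the interior of the limiting support. By concavity of $\log f_a$, an exponential bound on a tail of the limit then holds eventually, and uniformly, with any smaller rate. For finite $a$ the right tail is superexponential by \eqref{tails}, while $1/(2A)\to0$ as $a\to\infty$. By compactness,
\[
\big(1+e^{y/(2A)}\big)f_a(y)\le Ce^{-c|y|}\qquad\text{for all }a\ge0,\ y\in\mathbb R .
\]
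The distance is at most $\sup_y\PP\big(|Y-y|\le C\epsilon(1+e^{Y/(2A)})\big)$. The part of this event on which $Y\in[j,j+1]$ has probability $O(\epsilon e^{-c|j|})$. Summing over $j\in\mathbb Z$ proves the upper bound.
\end{proof}

\begin{remark}
The threshold $m^{3/4}$ belongs to the scaling $MN$. We make no claim about scalings adapted to the soft edge, such as the one in \cite{LVX}.
\end{remark}

\section{Haar corners, and a numerical illustration}\label{haar}

Let $m\le n$ be positive integers, and let $s_{\min}$ be the smallest singular value of an $m\times m$ corner of a Haar orthogonal matrix of size $m+n$. Then $s_{\min}^2=\lambda_{\min}$ for the ensemble with $\beta=1$, $a=0$ and $b=n-m$; see \cite{D}. Here
\[
k=\frac12,\qquad \mu_r=\frac{2\,\Gamma((r+1)/2)^2}{\Gamma(r/2)^2},\qquad \PP(\Lambda>s)=E(s):=e^{-s/2-\sqrt s},
\]
the last formula being Edelman's \cite{E}.

\begin{corollary}
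For $0<t<1$ and $\ell=-\log(1-t)$,
\[
E(mn\ell)\ \le\ \PP(s_{\min}^2>t)\ \le\ E(\mu_m\mu_n\ell).
\]
In particular $\PP\big(s_{\min}\le\delta/\sqrt{mn}\big)\le\delta$ for all $\delta>0$. No smaller multiple of $\delta$ is valid in all dimensions.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{main}. For $\delta=\tanh v<1$ and $t=\delta^2/(mn)$, we have $mn\ell\le-\log(1-\delta^2)=2\log\cosh v\le v^2$. Hence $E(mn\ell)\ge e^{-v}/\cosh v=1-\delta$. Optimality follows on letting $m,n\to\infty$ and then $\delta\to0$.
\end{proof}

The bound of \cite{BDDR} is $2.02\,\delta$, for $m,n>30$. The table below evaluates both sides of the corollary in the smallest case $m=n=1$, where the exact probability is $\frac2\pi\arccos\sqrt t$. The upper bound is already close in the left tail, which is the one relevant to the algorithms.

\begin{center}
\begin{tabular}{c|cccc}
$t$ & $0.01$ & $0.1$ & $0.5$ & $0.9$\\ \hline
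lower bound & $0.9001$ & $0.6857$ & $0.3075$ & $0.0693$\\
exact & $0.9362$ & $0.7952$ & $0.5000$ & $0.2048$\\
upper bound & $0.9363$ & $0.7961$ & $0.5115$ & $0.2387$
\end{tabular}
\end{center}

\end{document}
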